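# Johnson–Mehl growth and the depinning of negative quenched KPZ interfaces in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a nucleation-and-growth description of the quenched Kardar–Parisi–Zhang equation with negative nonlinearity on a substrate of any dimension $d$. At weak disorder and any subcritical drive, the rescaled interface converges to a moving plane cut by cones whose apexes form a Poisson process. The mean height is an incomplete gamma function of time, which reduces to the error function for $d=1$. For $d\ge2$ and arbitrary disorder strength, we prove that the threshold $F_c$ equals the largest local pinning force and that the velocity jumps there. The logarithm of the pinned height is of order $(F_c-F)^{-d/2}|\ln(F_c-F)|$.

*PACS: 05.70.Np, 68.35.Ct, 64.60.Ht*

## I. Introduction

An elastic interface in a frozen random medium stops under a weak drive and moves under a strong one. The shape in which it stops often reveals the nature of the transition between the two. A standard setting is the quenched Kardar–Parisi–Zhang (QKPZ) equation on a $d$-dimensional substrate,
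$$\partial_t h=\nu\nabla^2h+\frac\lambda2(\nabla h)^2+F+g\,\eta(x,h).\tag{1}$$
For $\lambda>0$ and $d=1$, pinned interfaces are described by directed percolation [1]. For $\lambda<0$, Jeong, Kahng and Kim [2] found numerically a discontinuous transition, with facets growing out of localized pinning centers.

Szabó and Alava [3] proposed, for $d=1$, a phenomenological mapping of these facets onto submonolayer polynuclear growth, that is, the Kolmogorov–Avrami–Johnson–Mehl (KAJM) model [4]. They fitted its parameters to simulations, obtained an error-function law for the mean height, and left higher dimensions open. Gueudré *et al.* [5] later postulated Poisson pinning sites in a stylized model of frozen reaction fronts, and raised the question of sites that pin only temporarily. Further numerical and experimental studies are in Ref. [6]. For related interface models there are proofs of pinning [7], of ballistic motion [8] and of homogenization [9]. We know of no derivation of the KAJM picture from Eq. (1) for $d\ge2$.

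This article gives such a derivation at weak disorder, for the whole time evolution. The Poisson statistics, the facet slope and the terrace velocity all follow from the equation of motion. We also locate the transition and prove that it is discontinuous for $d\ge2$ at any disorder strength.

We use the Hopf–Cole transformation, which is known to relate facets to localized states when the disorder is columnar [10]. The pinning centers are rare regions of the kind responsible for Lifshitz tails [11]. Here the noise depends on the height, so the transformed equation is nonlinear and its solutions cannot be superposed. The main step is to show that a region which delays the interface for a long time becomes a permanent, local trap after a tiny change of the noise.

Section II defines the model and states the results. Section III identifies the seeds and the growth rule. Section IV compares the interface with the KAJM surface and completes the proofs. Section V is a summary.

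## II. The lattice model

Take $\lambda<0$. Put $u=|\lambda|h/2\nu$ and $f=F/g$. Measure time in units of $2\nu/|\lambda|g$ and substrate length in units of $\nu(2/|\lambda|g)^{1/2}$. A mesh size $a_0$ then becomes $\varepsilon=a_0(|\lambda|g/2)^{1/2}/\nu$, so small $\varepsilon$ means weak disorder. On $\varepsilon\mathbb Z^d$ we study
$$\partial_tu(x)=\Big[\varepsilon^{-2}\sum_{x'\sim x}\big(1-e^{u(x)-u(x')}\big)+f+\eta(x,u(x))\Big]_+,\qquad u(0,\cdot)=0.\tag{2}$$
The sum runs over nearest neighbors. It is the discretization of $\nabla^2u-(\nabla u)^2$ that preserves the Hopf–Cole transformation. As in Ref. [3], backward motion is forbidden.

The noise is built from independent variables $\eta_{x,k}$, uniform on $[-1,1]$:
$$\eta(x,y)=\sum_{k\in\mathbb Z}\eta_{x,k}\,\chi(y/b-k).$$
Here $b>0$ is fixed, and $\chi\ge0$ is a $C^2$ function supported in $[-1,1]$ with $\sum_k\chi(\cdot-k)=1$. We write
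$$\xi=1+\eta\ge0,\qquad \delta=1-f,\qquad s=\sqrt f .$$
The final height $u(\infty,x)$ exists in $[0,\infty]$ by monotonicity. We interpolate $u$ between lattice sites when needed, and "w.h.p." means with probability tending to one.

**Theorem 1.** *Let $d\ge1$ and $0<f<1$. There is a length $L=L(\varepsilon)$, defined in Sec. III B, with*
$$c\,\varepsilon^{-d}\le\ln L\le C\varepsilon^{-d},$$
*such that, as $\varepsilon\to0$,*
$$\frac{u(Lt,Lx)}{L}\ \Longrightarrow\ U(t,x)=\min\Big\{ft,\ \min_{(z,y)\in\Pi}\big(y+s|x-z|\big)\Big\}.\tag{3}$$
*Here $\Pi$ is a Poisson process of unit intensity on $\mathbb R^d\times[0,\infty)$. The convergence is in law, uniformly for $t\in[0,\infty]$ and $x$ in bounded sets.*

**Theorem 2.** *Let $d\ge2$, and fix any $\varepsilon>0$.*

*(i) If $0<f<1$, then almost surely $u(\infty,x)<\infty$ for all $x$. There is $v_0>0$ such that, for every $f\ge1$, almost surely $\liminf_{t\to\infty}u(t,0)/t\ge v_0$.*

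*(ii) As $\delta\downarrow0$, w.h.p.*
$$c\,\delta^{-d/2}\ln(1/\delta)\le\ln u(\infty,0)\le C\,\delta^{-d/2}\ln(1/\delta).$$

Let $Z=e^{-u}$, and let $\Delta$ be the lattice Laplacian, including the factor $\varepsilon^{-2}$. For $\zeta>0$ set
$$N(x,\zeta)=\eta(x,-\ln\zeta)\,\zeta,\qquad H(x,\zeta)=\xi(x,-\ln\zeta)\,\zeta,$$
and set both to zero for $\zeta\le0$. Put $G=f\zeta+N$, so that $G=H-\delta\zeta$ for $\zeta\ge0$. These three functions are Lipschitz in $\zeta$, with a deterministic constant $\Lambda$. We often omit the argument $x$. Equation (2) becomes
$$\partial_tZ=-[G(Z)-\Delta Z]_+=\Delta Z-G(Z)-m,\qquad m=[\Delta Z-G(Z)]_+ .\tag{4}$$

This is a cooperative Lipschitz system. It has a unique solution and obeys the comparison principle [12]. In particular, $u\le(1+f)t$, $u$ increases with $f$, and
$$0\le Y\le1,\quad \Delta Y\ge G(Y)\quad\Longrightarrow\quad Z(t)\ge Y\ \text{ for all }t.\tag{5}$$

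While $m>0$ at a site, that site is at rest and $\Delta Z-G(Z)$ is nonincreasing there. Hence $m$ cannot become positive once it has vanished, and $m>0$ only where $u=0$. At such sites $\Delta Z\le0$. For $f\le1$ it follows that
$$0\le m\le Z,\qquad |G(Z)+m|\le2Z.\tag{6}$$

Let $P_r=e^{r\Delta}$, with kernel $p_r$ and associated random walk $X_r$. We use the following standard facts [13], which are uniform in small $\varepsilon$. For bounded $r$, all exponential moments of $X_r$ are bounded. As $\varepsilon\to0$, the walk converges to Brownian motion with generator $\nabla^2$, and the local limit theorem holds. For $|x-x'|\le1$ and $r\le T$,
$$\sum_z|p_r(z-x)-p_r(z-x')|\,e^{A|z-x|}\le C_{A,T}\,|x-x'|\,r^{-1/2}.\tag{7}$$
Finally, the parabolic Harnack inequality gives $P_1\varphi(x')\le CP_2\varphi(x)$ for $\varphi\ge0$ and $|x-x'|\le1$.

Until Sec. IV C, $f\in(0,1)$ is fixed and $\varepsilon$ is small. Constants never depend on $\varepsilon$.

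**Lemma 1.** *For all $t,r\ge0$ and all $x,x'$,*
$$|u(t,x)-u(t,x')|\le C|x-x'|,\qquad 0\le u(t+r,x)-u(t,x)\le C(1+r).$$

*Proof.* By (6), $e^{-2r}P_rZ(t)\le Z(t+r)\le e^{2r}P_rZ(t)$. For $t\ge1$ and $|x-x'|\le1$, Harnack's inequality and monotonicity in time give
$$Z(t,x')\le e^2P_1Z(t-1)(x')\le CP_2Z(t-1)(x)\le C'Z(t+1,x)\le C'Z(t,x).$$
For $t\le1$ the bound $Z(t,x')\le C'Z(t+1,x)$ follows from $0\le u\le2t$. Iteration gives the time estimate, and also $Z(t-r,z)\le Ce^{C|z-x|}Z(t,x)$ for $r\le\min(t,1)$.

Now apply Duhamel's formula to (4) over the last $\min(t,1)$ units of time, using (6) and (7). Since $r^{-1/2}$ is integrable at zero and the initial condition is constant, we get $|Z(t,x)-Z(t,x')|\le C|x-x'|Z(t,x)$ for $|x-x'|\le1$. ∎

## III. Mapping to the Johnson–Mehl model

### A. Growth away from rare regions

Fix a small $\rho>0$, and tile the lattice by cubes $Q$ of $\lfloor\rho/\varepsilon\rfloor^d$ sites. Write $\langle\cdot\rangle_Q$ for the average over $Q$. The *block* $Q\times\{bk\}$ is *bad* if $|\langle\eta_{\cdot,k}\rangle_Q|>\rho$. Blocks are independent, and Hoeffding's inequality gives
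$$\mathbb P(\text{a given block is bad})\le2e^{-c_\rho\varepsilon^{-d}}.\tag{8}$$
A point $(x,y)$ is *clean* if no bad block lies within distance $1/\rho$ of it.

**Lemma 2.** *Suppose that $|w(z)|\le Ae^{A|z-x|}$ for all $z$. Suppose also that $|\langle w\rangle_Q|\le A\sqrt\rho\,e^{A\,\mathrm{dist}(x,Q)}$ for all cubes within distance $\ln(1/\rho)$ of $x$. Then*
$$|P_rw(x)|\le C_{A,T}\sqrt{\rho/r}\qquad(0<r\le T).$$

*Proof.* Replace the kernel by its average on each cube. By (7), the error is at most $C\rho r^{-1/2}$. The near cubes then contribute at most $C\sqrt\rho$. The others contribute at most $C\rho$, by the exponential moment bound. ∎

The next lemma gives the growth rule.

**Lemma 3.** *Let $0<\kappa\le1/2$. Choose $T\ge2/f$ large, then $\rho$ small, then $\varepsilon$ small. If $t\ge T$ and $(x,u(t,x))$ is clean, the following hold.*

*(a) Some site $x'$ satisfies*
$$u(t-T,x')\le u(t,x)-(1-\kappa)\max\{fT,\ s|x-x'|\}.$$

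*(b) If also $u(t,x)\ge1/\rho$, then every $x'$ with $|x-x'|\le3sT$ satisfies*
$$u(t,x)\le u(t-T,x')+fT+\frac{|x-x'|^2}{4T}+\kappa T.$$

*Proof.* Duhamel's formula reads
$$Z(t,x)=e^{-fT}P_TZ(t-T)(x)-\int_0^Te^{-fr}P_r\big[N(Z)+m\big](t-r,x)\,dr.$$
Consider a cube within distance $\ln(1/\rho)$ of $x$. By Lemma 1, $u(t-r,\cdot)$ varies by $O(\rho)$ on it and stays within $C_T+C\ln(1/\rho)$ of $u(t,x)$. The blocks met there are not bad. So Lemma 2 applies to $N(Z(t-r))/Z(t,x)$, with $A$ independent of $\rho$.

The term $m$ is nonnegative. If $u(t,x)\ge1/\rho$, it vanishes on these cubes, and Lemma 2 applies to it too. Thus, for small $\rho$, the ratio
$$\mathcal R=e^{-fT}P_TZ(t-T)(x)/Z(t,x)$$
satisfies $\mathcal R\ge3/4$. In case (b) it also satisfies $\mathcal R\le3/2$.

If (a) fails, then
$$\mathcal R\le e^{-\kappa fT}+e^{-fT}\,\mathbb E\,e^{(1-\kappa)s|X_T|}.$$
As $\varepsilon\to0$ the expectation tends to its Brownian value, which is at most $C_\kappa e^{(1-\kappa/2)^2fT}$. For large $T$ this contradicts $\mathcal R\ge3/4$.

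For (b), keep only the sites within unit distance of $x'$ in $P_TZ(t-T)(x)$. Lemma 1 and the Brownian limit give
$$P_TZ(t-T)(x)\ge cT^{-d/2}e^{-|x-x'|^2/4T}Z(t-T,x'),$$
with $c$ independent of $T$. Use $\mathcal R\le3/2$, take logarithms, and choose $T$ so large that $C+\frac d2\ln T\le\kappa T$. ∎

### B. The seeds and their nucleation rate

We need several auxiliary scales, all powers of $\varepsilon$:
$$R=\varepsilon^{-1},\qquad D=\varepsilon^{-2d-5},\qquad \theta=\varepsilon^{4d+5},\qquad \tau=\varepsilon^{-10d-12},\qquad S=\tau^2 .$$

A *trap with apex $(x,y)$* is a function $Y\ge0$ with the following properties:

- $\Delta Y\ge G(Y)$ on the whole lattice;
- $Y(x)=\max Y=e^{-y}$;
- $Y$ vanishes beyond distance $R$ from $x$, and its nonzero values are at least $e^{-y-2R^2}$.

By (5), an apex with $y\ge0$ enforces $u(t,x)\le y$ forever.

A *$\theta$-trap* is a trap for the slightly lowered noise $\eta^\theta=\eta-\theta\xi$, for which $G$ is replaced by $G^\theta=G-\theta H$. Every trap is a $\theta$-trap.

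Tile $\mathbb R^{d+1}$ by *cells* of $\lfloor D/\varepsilon\rfloor^d$ sites and $\lfloor D/b\rfloor$ layers, with a cell boundary at height zero. Let $q$ be the probability that a given cell contains an apex. The nucleation rate and the length in Theorem 1 are
$$\gamma=q/\mathrm{vol(cell)},\qquad L=\gamma^{-1/(d+1)}.\tag{9}$$
They do not depend on $\kappa$, $T$ or $\rho$. Let $\Pi_\varepsilon$ be the set of centers, divided by $L$, of the cells in the upper half-space that contain an apex.

**Lemma 4.** *(i) $c\varepsilon^{-d}\le\ln L\le C\varepsilon^{-d}$.*

*(ii) $\Pi_\varepsilon$ converges in law to $\Pi$.*

*(iii) Fix $A$. W.h.p., every apex of a $\theta$-trap that has height at least $-2$ and lies within $AL$ of the origin belongs to a cell counted in $\Pi_\varepsilon$.*

*Proof.* Let $E_{x,k}$ be the event that there is an apex $(x,y)$ with $bk\le y<b(k+1)$. Its probability $p$ does not depend on $(x,k)$. It involves only the variables $\eta_{z,j}$ with $|z-x|\le R$ and $k\le j\le k+CR^2$. Their number is $n_*\le C\varepsilon^{-2d-2}$.

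To bound $p$ from below, let $\ell$ be the smallest positive multiple of $2\varepsilon$ with $d\pi^2/\ell^2\le\delta/2$. Put
$$\varphi_x(z)=\prod_{i=1}^d\cos\frac{\pi(z_i-x_i)}{\ell}$$
on the cube of side $\ell$ centered at $x$, and $\varphi_x=0$ outside it. Then, everywhere,
$$\Delta\varphi_x\ge-\tfrac\delta2\varphi_x .\tag{10}$$
So $Y=e^{-bk}\varphi_x$ satisfies $\Delta Y\ge G(Y)$ as soon as $\xi(z,-\ln Y(z))\le\delta/2$ on its support. This holds if two specified variables $\xi_{z,j}$ per site are at most $\delta/2$, an event of probability at least
$$(\delta/4)^{2(\ell/\varepsilon)^d}.\tag{11}$$
For small $\varepsilon$ this $Y$ is a trap, and hence $p\ge e^{-C\varepsilon^{-d}}$.

To bound $p$ from above, take $\kappa=1/2$ in Lemma 3. On $E_{0,0}$ we have $u(t,0)<b$ for all $t$. Suppose that all points with $|z|\le2b/s$ and $0\le y\le b$ were clean. Starting from a large time, we could apply Lemma 3(a) more than $b$ times without leaving this region. Each step lowers the height by at least one, which contradicts $u\ge0$. So $E_{0,0}$ forces a bad block within bounded distance of the origin, and (8) gives $p\le e^{-c\varepsilon^{-d}}$.

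A cell contains at most $C\varepsilon^{-d}D^{d+1}$ pairs $(x,k)$. Among them one can choose $cD^{d+1}R^{-d-2}$ whose events are independent. Therefore
$$cD^{d+1}R^{-d-2}\,p\le q\le C\varepsilon^{-d}D^{d+1}\,p,\tag{12}$$
which proves (i).

At most $C\varepsilon^{-d}D^dR^2$ of the events in a cell involve variables outside it. By (12), their total probability is $O(\varepsilon q)$. There are $O(1/q)$ cells within distance $AL$ of the origin, so w.h.p. none of these boundary events occurs there. The remaining events mark the cells independently, each with probability $(1+O(\varepsilon))q$. Since $q=\mathrm{vol(cell)}/L^{d+1}$ and $D/L\to0$, statement (ii) is the Poisson limit of Bernoulli trials.

For (iii), let $E^\theta_{x,k}\supset E_{x,k}$ be the event for the lowered noise. The law of each lowered variable has density at most $(1-\theta)^{-1}$ with respect to the original law. Thus
$$\mathbb P(E^\theta_{x,k}\setminus E_{x,k})\le\big[(1-\theta)^{-n_*}-1\big]p\le2n_*\theta p .$$
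By (12), the sum over a cell is again $O(\varepsilon q)$. Finally, the layer of cells just below height zero contains a $\theta$-apex within distance $AL$ with probability $O(D/L)$. ∎

We also need bad blocks to be sparse. By (8) and Lemma 4(i), the probability that some ball of radius $S$, centered within $L^2$ of the origin, meets more than $K$ bad blocks is at most
$$CL^{2d+2}\big(C_\rho S^{d+1}e^{-c_\rho\varepsilon^{-d}}\big)^K .$$
This tends to zero for a large constant $K=K(\rho)$. We call the complementary event $\Omega$. Covering a path by such balls gives the following count.

$(\ast)$ *On $\Omega$, a path of length $\mathcal L$ that stays within $L^2$ of the origin passes within $1/\rho$ of at most $K(1+2\mathcal L/S)$ bad blocks.*

### C. Escape from a rare region

The next lemma says that an obstacle is either passed within time $\tau$ or is a $\theta$-trap.

**Lemma 5.** *Let $\rho$ be small, $K$ fixed, and $\varepsilon$ small. Let $t\ge\tau$ and $y=u(t,x)$. Suppose that the ball of radius $S$ about $(x,y)$ meets at most $K$ bad blocks. Then at least one of the following holds.*

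*(a) Some $x'$ with $|x'-x|\le R$ has $u(t-\tau,x')\le y-1$.*

*(b) There is a $\theta$-trap with apex $(x',y')$, where $|x'-x|\le R$ and $|y'-y|\le2$.*

*Proof.* Assume that (a) fails. We find an almost stationary profile, use the lowered noise to gain a margin, and spend that margin on cutting the profile off.

*An almost stationary profile.* Let $B$ be the set of sites within $R$ of $x$, and put $Z_0=e^{-y}$. During $[t-\tau,t]$ all heights on $B$ lie in $[y-1,y+CR]$. Their sum therefore increases by at most $C\varepsilon^{-d}R^{d+1}\le\theta^2\tau$. So at some time $t_*$ in this interval, $\partial_tu\le\theta^2$ throughout $B$.

From now on $Z$ and $m$ are evaluated at $t_*$. On $B$ we have
$$Z_0e^{-C|z-x|}\le Z\le eZ_0,\qquad G(Z)+m-\theta^2Z\le\Delta Z\le G(Z)+m .\tag{13}$$

*Gaining a margin.* Put $\mu=2\Lambda+1$ and
$$\psi=\theta\,(\mu-\Delta)^{-1}\big[(H(Z)+m)\mathbf 1_B\big].$$
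Then $0\le\psi\le C\theta Z_0$. By (13), $H(Z)+m\ge\Delta Z+\delta Z$ on $B$. For $|z-x|\le R/2$, summation by parts, (10) and Lemma 1 give
$$\sum\varphi_z\,\big(H(Z)+m\big)\ge\frac\delta2\sum\varphi_zZ\ge c\,\varepsilon^{-d}Z(z).$$
By the local limit theorem, the kernel of $(\mu-\Delta)^{-1}$ is at least $c\varepsilon^d$ at distances up to $\sqrt d\,\ell$. Since $H(Z)+m\ge0$, we obtain
$$\psi(z)\ge c\,\theta Z(z)\qquad(|z-x|\le R/2).\tag{14}$$

*A clean shell.* Let $C_1$ be a large constant, fixed below. Consider the $2K+1$ shells
$$C_1^j\varepsilon^{-1/2}\le|z-x|\le C_1^{j+1}\varepsilon^{-1/2},\qquad 0\le j\le2K.$$
At most $K$ bad blocks come within $1/\rho$ of the interface over $B$, and each affects at most two shells. So in one shell all points $(z,u(t_*,z))$ are clean. Call its radii $R_1$ and $R_2=C_1R_1$. For small $\varepsilon$, $R_2\le R/2$.

With $\alpha=s/2$, define
$$W(z)=Z_0\,e^{-\alpha R_2/(2\sqrt d)}\sum_{i=1}^d\cosh\big(\alpha(z_i-x_i)\big).$$
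Then $\Delta W\le(f/2)W$. By the lower bound on $Z$ in (13), we can fix $C_1$, depending only on the constants of the model, so that
$$W\le d\,e^{-R_1}Z\quad(|z-x|\le R_1),\qquad W\ge12Z_0\quad(|z-x|\ge R_2-1).\tag{15}$$

*Correcting for the noise.* Set
$$w=N(Z)-N(Z-W),\qquad w_1=\int_0^1(1-r)P_rw\,dr,\qquad w_2=\int_0^1P_rw\,dr .$$
Integration by parts in $r$ gives $\Delta w_1=w_2-w$. Since $|w|\le\Lambda W$, we have $|w_1|+|w_2|\le CW$ everywhere. We claim that
$$|w_1|+|w_2|\le C\sqrt\rho\,W\quad\text{on the shell.}\tag{16}$$

To see this, write
$$w=W\int_0^1N'(Z-aW)\,da,$$
where $N'(z,\zeta)=(\eta-\partial_y\eta)(z,-\ln\zeta)$ for $\zeta>0$, and $N'=0$ for $\zeta<0$. Let $z_0$ lie in the shell, let $Q$ be a cube within $\ln(1/\rho)$ of it, and pick $z_1\in Q$. On $Q$, both $Z$ and $W$ vary by a factor $1+O(\rho)$.

The values of $a$ for which $|Z-aW|<\sqrt\rho\,\max(Z,W)$ at $z_1$ have measure $O(\sqrt\rho)$. For any other $a$, the function $Z-aW$ has constant sign on $Q$. If it is negative, then $N'=0$. If it is positive, then $-\ln(Z-aW)$ is constant on $Q$ up to $O(\sqrt\rho)$, and lies within $C\ln(1/\rho)$ of $u(t_*,z_0)$. Cleanliness and $\chi\in C^2$ then give $\langle N'(Z-aW)\rangle_Q=O(\sqrt\rho)$.

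Thus $|\langle w\rangle_Q|\le C\sqrt\rho\,W(z_1)$. Lemma 2, applied to $w/W(z_0)$, proves (16).

*The trap.* Let $Y=Z+\psi-W+w_1$. On $B$, (13) and $\theta<1$ give
$$\Delta Y\ge G(Z)-\theta H(Z)-\theta^2Z+\mu\psi-\tfrac f2W-w+w_2 .$$
Since $G(Z-W)=G(Z)-fW-w$, the Lipschitz bounds give
$$G^\theta(Y)\le G(Z)-fW-w-\theta H(Z)+2\Lambda(\psi+|w_1|)+\theta\Lambda W .$$
Subtracting,
$$\Delta Y-G^\theta(Y)\ge\psi-\theta^2Z+\Big\{\big(\tfrac f2-\theta\Lambda\big)W-|w_2|-2\Lambda|w_1|\Big\}.$$
On the shell the term in braces is nonnegative for small $\rho$, by (16). For $|z-x|\le R_1$ it is at least $-\theta^2Z$, by (15) and $R_1\ge\varepsilon^{-1/2}$. With (14) this yields
$$\Delta Y-G^\theta(Y)\ge\theta^2Z\qquad(|z-x|\le R_2).\tag{17}$$
The same bounds show that $Y\le3Z_0$ in this ball, that $Y(x)\ge Z_0/2$, and that $Y<0$ for $R_2-1\le|z-x|\le R_2$.

Define $\tilde Y=Y$ at the sites of this ball where $Y\ge Z_0e^{-R^2}$, and $\tilde Y=0$ elsewhere. Where $\tilde Y=0$, we have $\Delta\tilde Y\ge0=G^\theta(0)$. Where $\tilde Y>0$, the truncation lowers the Laplacian by at most $2d\varepsilon^{-2}Z_0e^{-R^2}$. By (13), this is less than the margin in (17). So $\tilde Y$ is a $\theta$-trap, and its apex is as stated in (b). ∎

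## IV. Comparison of the interface with the KAJM picture

### A. Convergence to the cone surface

*Proof of Theorem 1.* Let $U_\varepsilon$ be the right side of (3) with $\Pi$ replaced by $\Pi_\varepsilon$. By Lemma 4(ii), $U_\varepsilon\Rightarrow U$. It remains to compare $u$ with $LU_\varepsilon$.

Fix $A$ and $\kappa$. Choose $T$, $\rho$ and $K$ in that order, and let $\varepsilon\to0$. We work on $\Omega$ and on the event of Lemma 4(iii), the latter for a sufficiently large multiple of $A$. Let $|x|\le AL$ and $t\le AL$. All errors $o(L)$ below are uniform.

*Lower bound.* Starting from $(t_0,x_0)=(t,x)$, we construct a backward sequence with heights $y_j=u(t_j,x_j)$:

1. If $t_j<\tau$, stop.
2. Otherwise, if $(x_j,y_j)$ is clean, make a *regular* step by Lemma 3(a).
3. Otherwise, make an *irregular* step by Lemma 5(a) if possible. If not, stop next to the $\theta$-trap of Lemma 5(b).

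Every step lowers the height by at least one. Its horizontal length is at most $CR$ times the drop. Since $y_0\le2AL$, the path has length at most $CRL\ll L^2$. In particular, Lemma 5 is applicable all along it.

Each irregular step starts within $1/\rho$ of a bad block. Because the heights decrease, a given block accounts for at most $1+2/\rho$ such steps. By $(\ast)$, their number is at most $C_\rho(1+RL/S)$. As $S=\tau^2$, their total duration and total horizontal length are $o(L)$.

Summing the regular steps up to the last index $n$ gives
$$u(t,x)\ge y_n+(1-\kappa)\max\{f(t-t_n),\ s|x-x_n|\}-o(L).$$
If the path stopped because $t_n<\tau$, then $u(t,x)\ge(1-\kappa)ft-o(L)$. Otherwise it stopped next to a $\theta$-apex, which by this inequality lies within $CAL$ of the origin. By Lemma 4(iii), that apex is within $o(L)$ of a point of $L\Pi_\varepsilon$. In both cases,
$$u(t,x)\ge(1-\kappa)\,L\,U_\varepsilon(t/L,x/L)-o(L).\tag{18}$$

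*Upper bound by the plane.* Follow the heights $u(jT,x)$. A step that ends at a clean point of height at least $1/\rho$ adds at most $(f+\kappa)T$, by Lemma 3(b).

Every other step ends below height $1/\rho$, or within $1/\rho$ of one of the $o(L)$ bad blocks counted by $(\ast)$ along the vertical segment above $x$. By monotonicity and Lemma 1, all steps ending in a given height interval of length $2/\rho$ add at most $2/\rho+CT$ together. Hence
$$u(t,x)\le(f+\kappa)t+o(L).\tag{19}$$

*Upper bound by a cone.* Let $(z,y)$ be an apex with $y\ge0$, within a fixed multiple of $L$ of the origin. Divide the segment from $z$ to $x$ into pieces of length $2sT$, the last possibly shorter. Round the division points to sites $x_0=z,\dots,x_n=x$, and put $y_j=u(t+jT,x_j)$. Then $y_0\le y$ and $u(t,x)\le y_n$.

By Lemma 1, $|y_j-y_{j-1}|\le CT$, so the path $(x_j,y_j)$ has length $O(L)$. Its horizontal positions advance steadily, so each bad block is near only a bounded number of its points. By $(\ast)$, only $o(L)$ of the points are not clean.

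Start from the last index with $y_j<1/\rho$, or from $j=0$ if there is none. By Lemma 3(b), each later step to a clean point adds at most $2(f+\kappa)T$. Therefore
$$u(t,x)\le y+(s+\kappa/s)\,|x-z|+o(L).\tag{20}$$
This argument places no restriction on $t$.

Since $\kappa$ is arbitrary, (18)–(20) show that $L^{-1}u(Lt,Lx)-U_\varepsilon(t,x)\to0$ in probability, uniformly on bounded sets. With probability arbitrarily close to one, $U_\varepsilon$ is at rest on $|x|\le A$ after some fixed time. Beyond that time, monotonicity of $u$ extends the lower bound, and (20) supplies the upper bound. The convergence is therefore uniform for $t\in[0,\infty]$. ∎

### B. Morphology and mean height

The set $\{x:U(\infty,x)\le y\}$ is the union of the balls of radius $(y-y_i)/s$ around the seeds $(z_i,y_i)$ with $y_i\le y$. This is $d$-dimensional KAJM growth, with height playing the role of time. The ridges of the pinned surface project onto a Johnson–Mehl tessellation. In the units of Eq. (1), the terraces move with velocity $F$ and the cones have slope $(2F/|\lambda|)^{1/2}$.

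The event $U(\infty,x)>y$ means that a downward cone with tip $(x,y)$ contains no seed. With $\omega_d$ the volume of the unit ball,
$$\mathbb P\big(U(\infty,x)>y\big)=\exp\Big(-\frac{\omega_d\,y^{d+1}}{(d+1)s^d}\Big).\tag{21}$$
At $y=ft$, this is the fraction of the limiting surface still moving at time $t$.

Since $0\le u(Lt,0)/L\le2t$, Theorem 1 also gives convergence of the mean for every finite $t$:
$$\lim_{\varepsilon\to0}\frac{\mathbb E\,u(Lt,0)}{L}=\int_0^{ft}\exp\Big(-\frac{\omega_d\,y^{d+1}}{(d+1)s^d}\Big)\,dy .\tag{22}$$
By ergodicity, the expectation equals the spatial average of the height. For $d=1$, the right side is $\frac12\sqrt{\pi s}\,\mathrm{erf}(ft/\sqrt s)$, the form proposed in Ref. [3]. For $d=2$, it is $\int_0^{ft}e^{-\pi y^3/3f}dy$.

### C. The threshold at fixed disorder

Now fix any $\varepsilon>0$, on which constants may depend, and let $0<f\le1$. For an integer $r$, let $Q_r(x)$ be the cube of sites within $r$ lattice steps of $x$ in each coordinate. Put $J=\lceil1/b\rceil+2$.

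A site $z$ is *$r$-active at level $k$* if $\xi_{z,j}\ge1/r$ for all $|j-k|\le J$. The radius $r$ is *admissible at $(x,k)$* if at least half the sites of $Q_r(x)$ are $r$-active. Sites are inactive independently, with probability at most $C/r$. So for $r$ at least a constant $r_*$,
$$\mathbb P(r\text{ is not admissible})\le2^{|Q_r|}(C/r)^{|Q_r|/2}\le e^{-c_0r^d\ln r}.\tag{23}$$

**Lemma 6.** *There are $\beta,c_1>0$ with the following property. Suppose that $r\ge r_*$ is admissible at $(x,\lfloor u(t,x)/b\rfloor)$, that $\delta r^2\le c_1$, and that $t\ge r^2$. Then some $x'\in Q_{2r}(x)$ has $u(t-r^2,x')\le u(t,x)-\beta$.*

*Proof.* Take $\beta\le1$, suppose that the conclusion fails, and put $y=u(t,x)$. The function $V=1-e^{y-\beta}Z$ takes values in $[0,1]$ on $Q_{2r}(x)\times[t-r^2,t]$. By (4),
$$\partial_tV\ge\Delta V+(\xi-\delta)(1-V).$$
At an active site, either $V>1/2$, or the height lies in $[y-1,y+1]$ and $\xi(1-V)\ge1/(2r)$. In both cases $\xi(1-V)+V/r^2\ge1/(2r^2)$. Hence
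$$\partial_tV\ge\Delta V-\frac V{r^2}-\delta+\frac{\mathbf 1_{\rm active}}{2r^2}.$$

The heat kernel killed on the boundary of $Q_{2r}(x)$ is at least $cr^{-d}$ from $x$ to any site of $Q_r(x)$, for times in $[r^2/2,r^2]$ [13]. Duhamel's formula therefore gives $V(t,x)\ge c_2-\delta r^2$ for some $c_2>0$. But $V(t,x)=1-e^{-\beta}\le\beta$. This is a contradiction if $\beta,c_1\le c_2/3$. ∎

*Proof of Theorem 2.* We treat pinning, the lower bound on the pinned height, and the moving phase in turn.

*Pinning.* Let $f<1$. The barriers $e^{-bk}\varphi_x$ with $k=0,2,4,\dots$ use disjoint sets of noise variables. Each satisfies $\Delta Y\ge G(Y)$ with probability at least the positive number $p_\delta$ in (11). By (5), $u(\infty,x)$ is almost surely finite.

As $\delta\downarrow0$, we have $p_\delta\ge\exp(-C\delta^{-d/2}\ln(1/\delta))$, and w.h.p. one of the first $p_\delta^{-2}$ barriers works. This gives the upper bound in (ii).

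*Lower bound in (ii).* Take
$$r=\lfloor(c_1/\delta)^{1/2}\rfloor,\qquad M=\exp\Big(\frac{c_0r^d\ln r}{2d+2}\Big).$$
There are at most $Cr^dM^{d+1}$ pairs $(x,k)$ with $0\le bk\le M$ and with $x$ within $2r(M/\beta+1)$ lattice steps of the origin in each coordinate. By (23), w.h.p. $r$ is admissible at all of them. If $u(\infty,0)\le M$, we could start at a large time and apply Lemma 6 more than $M/\beta$ times. This would produce a negative height. Hence $u(\infty,0)>M$ w.h.p.

*The moving phase.* By comparison it suffices to take $f=1$. Let $r(x,k)$ be the smallest admissible radius that is at least $r_*$. It depends only on the layers $k-J,\dots,k+J$. Since $d\ge2$, (23) gives
$$\mathbb P\big(r(x,k)=r\big)\le Ce^{-cr^2}.$$

Suppose that $u(t,0)\le\beta n$. Apply Lemma 6 repeatedly from $(t,0)$, always with the smallest admissible radius, for as long as enough time remains. This stops after $n'\le n$ steps. It produces a sequence $(x_j,k_j,r_j)_{0\le j\le n'}$ with
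$$x_0=0,\qquad r_j=r(x_j,k_j),\qquad x_{j+1}\in Q_{2r_j}(x_j),\qquad \sum_jr_j^2>t .$$
The levels $k_j$ are nonincreasing and lie in $[0,\beta n/b]$, so there are at most $C^{n+1}$ choices for them.

The level drops by at least $2J+1$ in any $J'=\lceil(2J+2)b/\beta\rceil$ consecutive steps. For a fixed sequence, the events $\{r(x_j,k_j)=r_j\}$ are therefore independent within each residue class of $j$ modulo $J'$. By Hölder's inequality, their intersection has probability at most $\prod_jCe^{-cr_j^2/J'}$. Summing over sequences, and using half of each exponent for the constraint on $\sum_jr_j^2$,
$$\mathbb P\big(u(t,0)\le\beta n\big)\le C^{n+1}e^{-ct/2J'}\sum_{n'=0}^n\Big(\sum_{r\ge1}C(4r+1)^de^{-cr^2/2J'}\Big)^{n'+1}\le C_2^{\,n+1}e^{-ct/2J'} .$$
Take $n=\lfloor vt\rfloor$ with $v>0$ small. The bound is then summable over integer $t$. The Borel–Cantelli lemma and monotonicity in time give (i), with $v_0=\beta v$. ∎

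## V. Summary

At weak disorder, the negative QKPZ interface is a KAJM surface in every dimension, from the flat initial state to the pinned one. Its seeds are local traps with Poisson statistics, and obstacles that pin only temporarily disappear from the limit. Equation (22) extends the error-function law to arbitrary $d$.

For $d\ge2$ and any disorder strength, the infinite system depins at $F_c=g$ with a jump in velocity. The pinned height has an essential singularity there. An interface followed only up to a large height $M$ will therefore appear to depin at a lower force, with $1-F/g$ of order $(\ln\ln M/\ln M)^{2/d}$.

The results concern Eq. (2). It differs from the scheme simulated in Ref. [3] by its continuous time, its discretization of the nonlinearity, and its smooth interpolation of the noise. The simulations there have $\varepsilon^2=0.4$, so the limiting slope is not a prediction for their measured values. We have not determined the constants in $\ln L$ or in Theorem 2(ii). Nor have we proved a cone limit for $d\ge2$ as $F\uparrow F_c$ at fixed $\varepsilon$.
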